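\documentclass[12pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathcal H}
\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\newcommand{\dd}{\mathfrak d}
\newcommand{\N}{\operatorname{N}}
\newcommand{\Spec}{\operatorname{Spec}}
\numberwithin{equation}{section}

\title{\Large Number fields without small defining polynomials:\\
the Brill--Noether exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\epsilon>0$. We prove that in almost every degree there are infinitely
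many number fields having no integral defining polynomial of height less
than $D^{1/4-\epsilon}$, where $D$ is the absolute discriminant. In every
degree divisible by five, including degree five, the bound holds with
exponent exactly $1/4$. Earlier lower exponents tend to zero as the least
prime factor of the degree grows. The exponent $1/4$ is the one predicted
by Schanuel's formula, and is the analogue of the Brill--Noether bound for
the gonality of a curve.

Assuming the $abc$ conjecture, we construct in every degree $n\geq5$
primitive fields whose smallest defining polynomial has height of exact
order $D^{1/4}$. All these results come from an unconditional height
inequality for points on genus one curves of large index.
\end{abstract}

\section{Introduction}

Write $D_K$ for the absolute discriminant of a number field $K$, and $H(f)$
for the largest absolute value of a coefficient of $f\in\Z[x]$. Let $\HH(K)$
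be the least value of $H(f)$ over all $f\in\Z[x]$ with $K\cong\Q[x]/(f)$.
Our main result is the following.

\begin{theorem}\label{thm:main}
Let $n\geq3$ and $\epsilon>0$. For every sufficiently large integer $m$,
there are infinitely many number fields $K$ of degree $nm$ with
\[
 \HH(K)\geq D_K^{1/4-\epsilon}.
\]
In particular, such fields exist in all degrees outside a set of density zero.
\end{theorem}

Let $e(N)$ be the infimum of the exponents $\gamma$ such that
$\HH(K)\ll D_K^\gamma$ for all fields of degree $N$. The study of $e(N)$
goes back to Ruppert \cite{Ruppert}. Bhargava and Vemulapalli \cite{BV1},
and independently Frei, Sofos, and Widmer \cite{FSW} using a quasi-Riemann
hypothesis, proved that $e(N)\leq1/2$. Equality holds for even $N$, by
Widmer \cite{Widmer}. In \cite{BV2}, Bhargava and Vemulapalli proved that
$e(N)\leq(N-1)/(2N-1)$ for odd $N$. Using the zero-free half-plane of
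Cureton and Thorner \cite{CT}, they obtained $e(N)\leq(N-1)/(2N)$ for odd
prime $N$, and hence $e(3)=1/3$. They also showed that $e(N)\geq1/3$ when
$3\mid N$, and asked for the value of $e(N)$ in general.

For $N$ prime to $6$, the lower bounds in the literature are much smaller.
Silverman's inequality \cite{Silverman} gives $e(N)\geq1/(2N-2)$, and
Dubickas \cite{Dubickas} improved this to $(N+1)/(2N(N-1))$ for odd $N$.
For composite $N$, Vaaler and Widmer \cite{VW} obtained an exponent of size
about $1/(2b)$, where $b$ is the least prime factor of $N$. All of these
tend to zero as $b$ grows. Theorem~\ref{thm:main} shows that
\[
 \tfrac14-o(1)\leq e(N)\leq\tfrac12
\]
along a set of degrees of density one. In particular, no hypothesis that
merely excludes subfields of small index can bring the exponent in
\cite{BV2} below $1/4$.

In degrees divisible by five, we can remove both $\epsilon$ and the
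requirement that the degree be large.

\begin{theorem}\label{thm:quintic}
If $5\mid N$, then there are infinitely many number fields $K$ of degree $N$
with $\HH(K)\gg_N D_K^{1/4}$. For $N=5$, one may take the fields defined by
\[
 2x^5-15y^2z\,x^2+18y^5+3z^5,
\]
where $y,z$ are positive integers such that $(6y^5+z^5)(24y^5+z^5)$ is
squarefree.
\end{theorem}

Thus $1/4\leq e(5)\leq2/5$. The best earlier lower bound known to us is
$1/6$, which comes from comparing the number of quintic polynomials with
Bhargava's count of quintic fields; see \cite{VW}.

Under the $abc$ conjecture our method reaches every degree, and it
determines the order of magnitude of $\HH(K)$ for the fields it produces.
Recall that $K$ is \emph{primitive} if its only proper subfield is $\Q$.

\begin{theorem}\label{thm:abc}
Assume the $abc$ conjecture. For every $n\geq5$, there are infinitely many
primitive number fields $K$ of degree $n$ with $\HH(K)\asymp_n D_K^{1/4}$.
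\end{theorem}

The exponent $1/4$ is a natural threshold. Let $H_K$ denote the
multiplicative Weil height relative to $K$. Up to the residue of $\zeta_K$
and factors bounded in terms of the degree, the main term in Schanuel's
count \cite{Schanuel} of points of $\PP^{r-1}(K)$ with $H_K\leq X$ is
$X^r/D_K^{(r-1)/2}$. It first exceeds one at $X=D_K^{(r-1)/(2r)}$, which is
$D_K^{1/4}$ when $r=2$. For a curve of genus $g$, the quantity $\log D_K$
corresponds to $2g$, and $\log H_K$ to the degree $d$ of a map to
$\PP^{r-1}$. The threshold then becomes the Brill--Noether bound
$d\geq(r-1)g/r$, up to lower-order terms.

Our fields obey this bound for all $r$, by the next theorem. A
\emph{genus one normal curve} is a smooth genus one curve
$Y\subset\PP^{n-1}$ embedded by a complete linear system of degree $n\geq3$.
Its \emph{index} over a field $k$ is the greatest common divisor of the
degrees of its closed points. If the index is $n$, then every hyperplane
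section defined over $k$ is a single closed point of degree $n$.

\begin{theorem}\label{thm:inequality}
Let $Y\subset\PP^{n-1}$ be a genus one normal curve of index $n$ over a
number field $k$. Let $0\neq s\in k^n$, and let $K$ be the residue field of
the section of $Y$ by the hyperplane with coefficients $s$. If $r\geq2$ and
$x_1,\ldots,x_r\in K$ are linearly independent over $k$, then
\[
 H_K(x_1,\ldots,x_r)\gg_{k,Y}D_K^{1/2}\,H_k(s)^{-n/r}.
\]
\end{theorem}

The discriminant of a hyperplane section is a form of degree $2n$ in $s$.
When its value is nearly squarefree and of the expected size, we have
$D_K\gg H_k(s)^{2n}$, and the theorem gives
\begin{equation}\label{eq:BN}
 H_K(x_1,\ldots,x_r)\gg D_K^{(r-1)/(2r)}.
\end{equation}
Each field we construct is a degree-$n$ extension of a fixed field $k$, with
$n=5$ in Theorem~\ref{thm:quintic} and $k=\Q$ in Theorem~\ref{thm:abc}. We
prove \eqref{eq:BN} for all of these fields and all $2\leq r\leq n$, with a
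loss of $\epsilon$ in the exponent in the case of Theorem~\ref{thm:main}.

The idea behind Theorem~\ref{thm:inequality} comes from Lazarsfeld's proof
of the Brill--Noether theorem for curves on K3 surfaces \cite{Lazarsfeld}.
Here an integral model of $Y$ replaces the K3 surface, and the index
condition replaces the condition on its Picard group. As in Lazarsfeld's
work, the elements $x_i$ define a vector bundle, which turns out to be
semistable. This is the setting of the arithmetic Bogomolov inequality
\cite{Moriwaki,Soule}, but we shall not need Arakelov theory. We instead
twist the bundle so that it has no cohomology, and apply Silverman's
determinant argument.

The remaining difficulty is to show that $D_K$ is as large as expected.
Squarefree values of forms of high degree are out of reach, and on a fixed
curve of index $n$ every ramification point has degree at least $n$. To
prove Theorem~\ref{thm:main}, we let $Y$ vary slowly in a family of Kummer
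twists. On the Tate curve over $\Q((\tau))$, we find a family of hyperplane
sections with many branch points of degree at most two. This configuration
can be specialized to number fields of \emph{every} large degree $m$, where
an elementary sieve applies.

We do not determine $e(N)$ in any new degree. The fields in
Theorem~\ref{thm:main} are imprimitive, and in prime degrees $N\geq7$ our
bound remains conditional on $abc$. The heuristic above suggests asking
whether $e(N)=1/4$ for all $N>1$ prime to $6$.

Section~\ref{sec:inequality} contains the height inequality and the proof of
Theorem~\ref{thm:inequality}. Sections~\ref{sec:main} and~\ref{sec:quintic}
prove Theorems~\ref{thm:main} and~\ref{thm:quintic}. The $abc$ conjecture
enters only in Section~\ref{sec:abc}, where we prove Theorem~\ref{thm:abc}.
No hypothesis on zeta functions is used.

\section{A height inequality on curves of genus one}\label{sec:inequality}

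Let $h$ be the absolute logarithmic Weil height on projective space, so that
$\log H_K=[K:\Q]h$. If $f\in\Z[x]$ defines a field $K$ of degree $N$ and has
the root $\alpha\in K$, then $H_K(1,\alpha)$ is at most the Mahler measure
of $f$. Hence
\begin{equation}\label{eq:mahler}
 H_K(1,\alpha)\leq\sqrt{N+1}\,H(f);
\end{equation}
see \cite[\S1.6]{BG}. If $k$ is a proper subfield of $K$, then $1$ and
$\alpha$ are linearly independent over $k$. The case $r=2$ of \eqref{eq:BN}
therefore bounds $\HH(K)$ from below.

Let $A$ be an \'etale algebra of degree $d$ over a number field $k$, with
relative discriminant $\dd_{A/k}$. For a tuple $x$ of elements of $A$
generating the unit ideal, put
\[
 h(x)=\frac1d\sum_{\sigma}h(\sigma x),\qquad
 \delta(A/k)=\frac{\log\N(\dd_{A/k})}{[k:\Q]},
\]
where $\sigma$ runs over the $k$-algebra maps $A\to\overline\Q$. We use
three standard facts about the contribution of a prime $\pp$ of $k$ to
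$\delta$.
\begin{itemize}
\item It is unchanged by an extension of $k$ that is unramified at $\pp$.
\item If $\pp\nmid d!$, then $v_\pp(\dd_{A/k})\leq d-1$.
\item The primes above a fixed rational prime $p$ contribute $O_{d,p}(1)$
in total, uniformly in $k$ and $A$.
\end{itemize}

The first lemma is a form of Silverman's inequality \cite{Silverman}.

\begin{lemma}\label{lem:silverman}
If $y=(y_1,\ldots,y_d)$ is a $k$-basis of $A$, then
$\delta(A/k)\leq2d\,h(y)+d\log d$.
\end{lemma}

\begin{proof}
Put $\Delta=\det(\sigma y_j)^2\in k^\times$. At a finite place $v$, divide
the $y_j$ by a generator of the fractional ideal that they generate in
$A\otimes k_v$. The quotients are integral, so their discriminant is
divisible by $\dd_{A/k}$. Thus
\[
 |\Delta|_v\leq|\dd_{A/k}|_v\prod_\sigma\max_j|\sigma y_j|_v^2.
\]
At an infinite place, Hadamard's inequality gives the same bound with $d^d$
in place of $|\dd_{A/k}|_v$. Now apply the product formula.
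\end{proof}

\begin{lemma}\label{lem:chow}
Let $Y\subset\PP^{n-1}$ be a genus one normal curve over $\overline\Q$. If
the hyperplane $s$ meets $Y$ in $P_1+\cdots+P_n$, then
$\sum_ih(P_i)\leq n\,h(s)+O_Y(1)$.
\end{lemma}

\begin{proof}
The Chow form $R(s,s')$ of $Y$ has degree $n$ in $s$, so the polynomial
$R(s,\cdot)$ has height at most $n\,h(s)+O_Y(1)$. It is a nonzero multiple
of $\prod_i\langle s',P_i\rangle$. The height of a product of $n$ linear
forms is the sum of their heights up to $O_n(1)$; see \cite[\S1.6]{BG}.
\end{proof}

Suppose that $P=\Spec A$ is a reduced hyperplane section of $Y$, and that
$x_1,\ldots,x_r\in A$ generate the unit ideal. Define a vector bundle $F_x$
of rank $r$ and degree $-n$ by
\[
 0\longrightarrow F_x\longrightarrow\OO_Y^r
 \xrightarrow{\ (x_1,\ldots,x_r)\ }\OO_P\longrightarrow0.
\]
The index hypothesis is used only through the next lemma.

\begin{lemma}\label{lem:semistable}
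Suppose that $Y$ has index $n$ over $k$, that $P$ is defined over $k$, and
that the $x_i$ are linearly independent over $k$. Then $F_x$ is semistable
over $\overline\Q$.
\end{lemma}

\begin{proof}
If not, let $G$ be the maximal destabilizing subbundle, of rank $j<r$. It is
unique, so it is defined over $k$. A nonzero rational section of $\det G$
has a $k$-rational divisor, and so $n\mid\deg G$. Since $\deg G>-nj/r>-n$,
we have $\deg G\geq0$.

The Pl\"ucker coordinates of $G\subset\OO_Y^r$ are sections of
$(\det G)^{-1}$ and are not all zero. Hence $\deg G=0$, and their ratios are
constant. It follows that $G=W\otimes\OO_Y$ for a nonzero subspace
$W\subset k^r$. The inclusion $G\subset F_x$ now says that every element of
$W$ is a linear relation among the $x_i$, a contradiction.
\end{proof}

In the following proposition the constant does not depend on $k'$. This will
allow us to apply it to varying twists of $Y$.

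\begin{proposition}\label{prop:key}
Let $Y\subset\PP^{n-1}$ be a genus one normal curve over a number field $k$,
and let $r\geq2$. Let $k'/k$ be finite, and let $s$ be a hyperplane over
$k'$ meeting $Y$ in a reduced scheme $P=\Spec A$. Suppose that $x\in A^r$
generates the unit ideal and that $F_x$ is semistable over $\overline\Q$.
Then
\[
 n\,h(x)\geq\frac12\,\delta(A/k')-\frac nr\,h(s)-O_{k,Y,r}(1).
\]
\end{proposition}

\begin{proof}
Choose an origin on $Y$ over $\overline\Q$, and let $\phi:Y\to Y$ be
multiplication by $r$. It is \'etale of degree $r^2$. There are exactly
$r^2$ isomorphism classes of line bundles $M$ with
$M^{\otimes r}\cong\phi^*\OO(1)$. Each has degree $nr$, is globally
generated, and has $h^0(M)=nr$. Fix a basis of $H^0(M)$ for each. All these
objects are defined over a fixed number field $k_1$. Replacing $k'$ by
$k'k_1$ changes $\delta(A/k')$ by $O(1)$, so we may assume that
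$k_1\subset k'$.

The bundle $\phi^*F_x$ is semistable \cite[Lemma~3.2.2]{HL}, of rank $r$ and
slope $-nr$. If $H^0(\phi^*F_x\otimes M)\ne0$, then $M^{-1}$ is a subbundle
of $\phi^*F_x$ of the same slope, and hence is one of its Jordan--H\"older
factors. There are at most $r$ such factors. As $r^2>r$, we may choose $M$
with
\begin{equation}\label{eq:vanishing}
 H^0(\phi^*F_x\otimes M)=0.
\end{equation}

Write $\phi^{-1}(P)=\Spec B$, so that $B$ is \'etale of rank $r^2$ over $A$.
Trivialize $M$ on $\Spec B$, and let $\mu=(\mu_1,\ldots,\mu_{nr})$ be the
image in $B^{nr}$ of our basis of $H^0(M)$. The map
\[
 H^0(M)^{\oplus r}\longrightarrow B,\qquad
 (t_1,\ldots,t_r)\longmapsto\sum_ix_it_i,
\]
has kernel $H^0(\phi^*F_x\otimes M)$. Both its source and its target have
dimension $nr^2$ over $k'$. By \eqref{eq:vanishing}, the products $x_i\mu_j$
form a basis of $B$. This basis has height $h(x)+h(\mu)$. The tower formula
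for discriminants and Lemma~\ref{lem:silverman} give
\[
 r^2\delta(A/k')\leq\delta(B/k')\leq2nr^2\bigl(h(x)+h(\mu)\bigr)+O(1).
\]
Since $M^{\otimes r}\cong\phi^*\OO(1)$, we have
$h(\mu(Q))=h(\phi(Q))/r+O(1)$ for all $Q\in Y(\overline\Q)$. Averaging over
$Q\in\phi^{-1}(P)$ and using Lemma~\ref{lem:chow}, we obtain
$h(\mu)\leq h(s)/r+O(1)$. The proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inequality}]
By Lemma~\ref{lem:semistable}, Proposition~\ref{prop:key} applies with
$k'=k$ and $A=K$. Multiply its conclusion by $[k:\Q]$, and use
$D_K=D_k^n\,\N(\dd_{K/k})$.
\end{proof}

\section{The lower bound in almost all degrees}\label{sec:main}

We need three lemmas before constructing the fields. The first is a version
of Beckmann's description of ramification in specializations
\cite{Beckmann}.

\begin{lemma}\label{lem:ramify}
Let $k$ be a number field, let $U\subset\mathbb A^1_k$ be open, and let
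$\pi:C\to U$ be a finite morphism from a curve. Let $g\in k[u]$ be
irreducible with a root $\xi$ in $U$. Suppose that $\pi^{-1}(\xi)$ contains
distinct smooth geometric points of $C$ with ramification indices
$e_1,\ldots,e_l$. Then the following holds for all primes $\pp$ outside a
finite set. If $u\in\OO_k\cap U(k)$, if $v_\pp(g(u))=1$, and if
$\pi^{-1}(u)=\Spec K$ for a field $K$, then
\[
 v_\pp(\dd_{K/k})\geq\sum_i(e_i-1).
\]
\end{lemma}

\begin{proof}
Let $k_2/k$ be a Galois extension over which $\xi$ and the given points are
defined. After discarding finitely many primes, we may assume that $k_2/k$
is unramified, that the roots of $g$ are integral and distinct modulo every
prime, and that its leading coefficient is a unit. We may also assume that
$\pi$ extends to a finite morphism of integral models, that the points
extend to disjoint sections of the smooth locus, and that along the $i$th
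section $\pi-\xi$ is a unit times $t^{e_i}$ for a local parameter $t$.

If $v_\pp(g(u))=1$, then $u-\xi$ is a uniformizer at some prime of $k_2$
above $\pp$. Let $\OO$ be the completed local ring there. The fibre over $u$
has the direct factors
\[
 \OO[[t]]/\bigl(\text{unit}\cdot t^{e_i}-(u-\xi)\bigr).
\]
By Weierstrass preparation, the $i$th factor is an Eisenstein extension of
degree $e_i$. It contributes at least $e_i-1$ to the exponent of the
discriminant.
\end{proof}

\begin{lemma}\label{lem:sieve}
Let $k$ be a number field, let $\qq$ be a prime of $k$, and let $g\in k[u]$
be separable with irreducible factors of degree at most two. For every
sufficiently large finite set $S$ of primes and all large $T$, there is
$u\in\OO_k$ such that
\begin{itemize}
\item $T\leq|\sigma u|\leq2T$ for every embedding $\sigma$ of $k$, and
$v_\qq(u)=1$;
\item $v_\pp(g(u))\leq1$ for $\pp\notin S$, and $v_\pp(g(u))$ is independent
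of $T$ for $\pp\in S$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $m=[k:\Q]$. We require $S$ to contain $\qq$, the primes of norm at most
$\deg g$, and the primes at which a monic factor of $g$ is not integral or
the leading coefficient or discriminant of $g$ is not a unit. Choose
$u_0\in\OO_k$ with $v_\qq(u_0)=1$ and $g(u_0)\neq0$. Restrict $u$ to be
congruent to $u_0$ modulo high powers of the primes in $S$. This ensures the
conditions at $S$, and leaves $\sim cT^m$ values of $u$ in the given region,
with $c>0$.

For $\pp\notin S$, the condition $\pp^2\mid g(u)$ holds in at most $\deg g$
classes modulo $\pp^2$. It forces $\pp^2$ to divide the value of a single
irreducible factor of $g$, so that $\N(\pp)\ll T^m$. Each class contains
$O(1+T^m/\N(\pp)^2)$ of our values, since the ideals of $\OO_k$ fall into
finitely many classes. The primes of norm greater than $Z$ therefore remove
$O(T^m/Z+T^m/\log T)$ values. For fixed $Z$ and $T\to\infty$, the proportion
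surviving the smaller primes is at least
$\prod_{\pp\notin S}(1-\deg g/\N(\pp)^2)+o(1)$. This product is positive, so
it suffices to take $Z$ large.
\end{proof}

The third lemma is the source of the degree $m$ in Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:specialize}
Let $R\subset\Q((\tau))$ be a finitely generated $\Q$-algebra. For every
sufficiently large $m$, there is a homomorphism from $R$ to a number field
of degree $m$.
\end{lemma}

\begin{proof}
Let $\tau,a_1,\ldots,a_d$ be a transcendence basis of the fraction field of
$R[\tau]$, and let $b$ be a primitive element over $\Q(\tau,a)$. There are
polynomials $f$ and $p$ such that $b$ is a simple root of
$f(\tau,a,\cdot)$ and
\[
 R\subset\Q[\tau,a,b,1/p(\tau,a)]\cong\Q[\tau,A,B,1/p(\tau,A)]/(f).
\]
Replace the $a_i$ by sufficiently close Laurent polynomials $a_i'$. Then
$p(\tau,a')\ne0$, and Hensel's lemma gives a simple root $b'\in\Q((\tau))$
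of $f(\tau,a',\cdot)$. We obtain a homomorphism from $R$ to the subfield
$\Q(\tau,b')$ of $\Q((\tau))$.

This subfield is the function field of a smooth projective curve $X$. The
$\tau$-adic valuation defines a rational point $x_0$ of $X$. For large $m$,
Riemann--Roch gives a function on $X$ with polar divisor $mx_0$. By
Hilbert's irreducibility theorem, infinitely many of its fibres are closed
points of degree $m$. Evaluate at one that is not a pole of the image of any
generator of $R$.
\end{proof}

We now set up the family. Fix $n\geq3$ and $L\geq1$, and put
\[
 s_j(u)=\prod_{i=1}^L(u-jL-i)\qquad(0\leq j<n).
\]
These polynomials have $nL$ distinct nonzero rational roots in all. Let
$\zeta\in\mu_n$ act on $\PP^{n-1}$ by $(X_j)\mapsto(\zeta^jX_j)$, where
$0\leq j<n$. Suppose that $Y\subset\PP^{n-1}$ is a genus one normal curve
stable under $\mu_n$. For $u\ne0$, choose $\rho$ with $\rho^n=u$, and define
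\[
 Y_u=\{(\rho^jX_j):(X_j)\in Y\}.
\]
This curve does not depend on $\rho$. The curves $Y_u$ form a smooth family
$\mathcal Y\to\Gm$, defined over the same field as $Y$. Let
$C\subset\mathcal Y$ be given by
\[
 \sum_js_j(u)X_j=0.
\]
The map $C\to\Gm$ is finite, and its fibre $P_u$ is a hyperplane section of
$Y_u$.

\begin{proposition}\label{prop:family}
For every sufficiently large $m$, there are a number field $k$ of degree
$m$, a $\mu_n$-stable genus one normal curve $Y$ over $k$, and a monic
polynomial $g\in k[u]$ with the following properties.
\begin{enumerate}
\item[(a)] No nontrivial element of $\mu_n$ fixes a point of $Y$.
\item[(b)] The polynomial $g$ is separable of degree $2nL$, is a product of
quadratics in $k[u]$, and satisfies $g(0)\ne0$.
\item[(c)] Above each root of $g$ there is a smooth point of $C$ at which
$C\to\Gm$ is ramified.
\end{enumerate}
\end{proposition}

\begin{proof}
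It suffices to construct these data over $\Omega=\Q((\tau))$. Indeed, they
then spread out, together with their stated properties, over a finitely
generated $\Q$-subalgebra of $\Omega$, and Lemma~\ref{lem:specialize}
applies.

Consider the Tate curve $\Gm/\tau^{2n\Z}$ over $\Omega$; see \cite{Roquette}.
The series
\[
 \vartheta_j(z)=\sum_{i\equiv j\ (\mathrm{mod}\ n)}\tau^{i^2}z^i
 \qquad(0\leq j<n)
\]
satisfy $\vartheta_j(\tau^{2n}z)=\tau^{-n^2}z^{-n}\vartheta_j(z)$. They form
a basis for the sections of a line bundle of degree $n$, and embed the Tate
curve as a normal curve $Y$. Since
$\vartheta_j(\zeta z)=\zeta^j\vartheta_j(z)$, the group $\mu_n$ acts on $Y$
by translations. This proves (a).

The surface $\mathcal Y$ is parametrized by $X_j=\rho^j\vartheta_j(w/\rho)$,
with local coordinates $(u,w)$. Extend the sequence $s_j$ to all integer
indices by $s_{j+n}=u^{-1}s_j$. The equation of $C$ becomes
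\[
 \sum_{i\in\Z}\tau^{i^2}s_i(u)w^i=0.
\]
Let $a$ be a root of $s_j$, with $0\leq j<n$. Substitute $u=a+\tau v$ and
$w=\tau^{-2j}W$, and multiply by $\tau^{j^2-1}W^{-j}$. We obtain $\Phi=0$,
where $\Phi\in\Q[v,W^{\pm1}][[\tau]]$ is given by
\begin{align*}
 \Phi&=\sum_{i\in\Z}\tau^{i^2-1}s_{j+i}(a+\tau v)W^i\\
 &\equiv s_j'(a)v+s_{j-1}(a)W^{-1}+s_{j+1}(a)W\pmod\tau.
\end{align*}
The three coefficients in the last line are nonzero. Modulo $\tau$, the
system $\Phi=\partial\Phi/\partial W=0$ has the two solutions
\[
 W=\pm W_0,\qquad v=\mp\frac{2s_{j+1}(a)W_0}{s_j'(a)},
 \qquad\text{where } W_0^2=\frac{s_{j-1}(a)}{s_{j+1}(a)}.
\]
Its Jacobian determinant at either solution is
$2s_j'(a)s_{j-1}(a)W^{-3}\neq0$. By Hensel's lemma, the solutions lift
uniquely to $\Q(W_0)[[\tau]]$. At each lift we have
$\partial\Phi/\partial v\ne0$ and $\partial\Phi/\partial W=0$. Thus $C$ is
smooth there and is ramified over the $u$-line.

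The $u$-coordinates of the two lifts are distinct, are congruent to $a$
modulo $\tau$, and form a Galois-stable pair. They are therefore the roots
of a monic quadratic $g_a\in\Omega[u]$. The product of the $g_a$ over all
$nL$ choices of $a$ satisfies (b) and (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $L>1/\epsilon$, and let $k,Y,g$ be as in
Proposition~\ref{prop:family}. Implied constants may depend on these data.
By (a), there is a prime $\qq$ of $k$ such that the reduction of $Y$ modulo
$\qq$ misses the coordinate subspaces
\[
 \Lambda_{d,c}=\{X_j=0\text{ for all }j\not\equiv c\ (\mathrm{mod}\ d)\}
 \qquad(d\mid n,\ d>1).
\]
Take $S$ large enough to contain the primes dividing $n!$ and those excluded
by Lemma~\ref{lem:ramify} for the irreducible factors of $g$. For large $T$,
let $u$ be given by Lemma~\ref{lem:sieve}.

We first show, in the manner of Lang and Tate \cite{LT}, that $Y_u$ has
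index $n$. Let $(X_j)$ be a point of $Y_u$ over a finite extension of
$k_\qq$ with ramification index $e$ and normalized valuation $v$. The point
$(\rho^{-j}X_j)$ lies on $Y$, and its coordinates have valuations
$v(X_j)-je/n$. The indices $j$ at which the minimum is attained lie in a
single class modulo $d=n/\gcd(n,e)$. If $d>1$, this point reduces into some
$\Lambda_{d,c}$, which is impossible. Hence $n\mid e$. Summing local degrees
above $\qq$ shows that every closed point of $Y_u$ has degree divisible
by $n$.

Consequently $P_u=\Spec K$ for a field $K$ of degree $n$ over $k$, and so of
degree $nm$ over $\Q$. Put $\delta=\delta(K/k)$. By (c) and
Lemma~\ref{lem:ramify}, every $\pp\notin S$ dividing $g(u)$ ramifies in $K$.
These primes divide $g(u)$ exactly once, and
$|\N_{k/\Q}g(u)|\asymp T^{2nLm}$. Therefore
\begin{equation}\label{eq:large-disc}
 \delta\geq2nL\log T-O(1).
\end{equation}

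Let $2\leq r\leq n$, and let $x_1,\ldots,x_r\in K$ be linearly independent
over $k$. By Lemma~\ref{lem:semistable}, the bundle $F_x$ on $Y_u$ is
semistable. Over $k'=k(\rho)$, rescaling the coordinates identifies $Y_u$
with the fixed curve $Y$. It identifies $P_u$ with the section of $Y$ by the
hyperplane $s=(\rho^js_j(u))_j$. The entries of $s$ are algebraic integers
whose conjugates are $O(T^{L+1})$, so
\[
 h(s)\leq(L+1)\log T+O(1).
\]
The extension $k'/k$ is unramified outside $nu$. The primes dividing $nu$
contribute at most $(n-1)\log T+O(1)$ to $\delta$, and hence
\[
 \delta(K\otimes_kk'/k')\geq\delta-(n-1)\log T-O(1).
\]
Proposition~\ref{prop:key} and \eqref{eq:large-disc} now give
\begin{align*}
 n\,h(x)&\geq\frac\delta2-\Bigl(\frac12+\frac{L+1}r\Bigr)n\log T-O(1)\\
 &\geq\Bigl(\frac{r-1}{2r}-\frac1{2L}\Bigr)\delta-O(1).
\end{align*}
Since $\log D_K=m\delta+O(1)$, we conclude that
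\[
 H_K(x)\gg D_K^{(r-1)/(2r)-\epsilon/2}.
\]
By \eqref{eq:large-disc}, the discriminant tends to infinity with $T$.
Taking $r=2$ and using \eqref{eq:mahler} proves the first assertion.

For the second, fix $Z$. The first assertion covers every sufficiently large
degree that is divisible by an odd prime $p\leq Z$. The remaining degrees
have upper density at most $\prod_{3\leq p\leq Z}(1-1/p)$, which tends to
zero as $Z\to\infty$.
\end{proof}

\section{An explicit family of quintic fields}\label{sec:quintic}

In degree five we can work with a single curve over $\Q$. Let
$\Gamma\subset\PP^2$ be the plane quintic
\begin{equation}\label{eq:quintic}
 2x^5+18y^5+3z^5=15x^2y^2z.
\end{equation}
The discriminant of $x^5+ax^2+c$ is $c(5^5c^3+108a^5)$. It follows that the
monic polynomial in $x$ defined by \eqref{eq:quintic} has discriminant
\begin{equation}\label{eq:quintic-disc}
 2^{-4}3^45^5\,(6y^5+z^5)(24y^5+z^5)(3y^5-z^5)^2.
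\end{equation}

\begin{proposition}\label{prop:quintic}
The curve $\Gamma$ is geometrically irreducible, and its normalization $Y$
has genus one. Moreover, $Y$ has index five over every number field in which
$3$ is unramified.
\end{proposition}

\begin{proof}
Consider a point of $\Gamma$ over a finite extension of $\Q_3$ with
ramification index $e$. Let $\nu_1,\nu_2,\nu_3$ be the normalized valuations
of the three terms on the left of \eqref{eq:quintic}. The right side has
valuation $(2\nu_1+2\nu_2+\nu_3)/5$. Those $\nu_i$ that are finite are
congruent to $0$, $2e$, and $e$ modulo $5$, respectively. If $5\nmid e$,
they are distinct. The left side then has valuation $\min\nu_i$, while the
right side has larger valuation. Hence $5\mid e$. So every closed point of
$\Gamma$, over a number field unramified at $3$, has degree divisible by
five.

In particular, $\Gamma$ has no component of degree less than five over $\Q$.
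It is thus either geometrically irreducible or a union of five conjugate
lines. In the latter case \eqref{eq:quintic-disc} would be a square in
$\overline\Q[y,z]$, which it is not.

If $\beta^5=3$, then $\Gamma$ is singular at the five points with
$(x:\beta^2y:\beta z)=(\zeta:\zeta^{-1}:1)$ and $\zeta^5=1$. Its geometric
genus is therefore at most $6-5=1$. On the other hand, the map
$(y:z):Y\to\PP^1$ has degree five and is branched at the ten simple zeros of
\eqref{eq:quintic-disc}. By Riemann--Hurwitz, the genus is at least one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quintic}]
Greaves \cite{Greaves} proved that an integral binary form with nonzero
discriminant, no irreducible factor of degree greater than six, and no fixed
square divisor takes squarefree values at a positive proportion of pairs of
positive integers. This applies to $G(y,z)=(6y^5+z^5)(24y^5+z^5)$, since
$G(0,1)=1$.

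Take $y_0,z_0>0$ with $G(y_0,z_0)$ squarefree, and put $B=\max\{y_0,z_0\}$.
The value of \eqref{eq:quintic-disc} is nonzero. By
Proposition~\ref{prop:quintic}, the fibre of $Y$ over $(y_0:z_0)$ is the
spectrum of the quintic field $K_0$ in the statement of the theorem. Every
prime $p>5$ dividing $G(y_0,z_0)$ divides \eqref{eq:quintic-disc} to an odd
power, and hence ramifies in $K_0$. Thus $D_{K_0}\gg B^{10}$.

Write $N=5m$, and fix a field $k$ of degree $m$ in which $3$ is unramified.
By Proposition~\ref{prop:quintic}, the algebra $K=K_0\otimes k$ is a field,
and
\[
 D_K\geq D_{K_0}^m\gg B^{10m}.
\]
Embed $Y$ in $\PP^4$ by the complete linear system containing the pencil
$(y:z)$, with $y$ and $z$ as the first two coordinates. Our fibre is cut out
by $s=(z_0,-y_0,0,0,0)$, and $H_k(s)=B^m$. For $x\in K^r$ with entries
linearly independent over $k$, Theorem~\ref{thm:inequality} gives
\[
 H_K(x)\gg D_K^{1/2}B^{-5m/r}\gg D_K^{(r-1)/(2r)}.
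\]
Take $r=2$, apply \eqref{eq:mahler}, and let $B\to\infty$.
\end{proof}

\section{Fields with exponent exactly \texorpdfstring{$1/4$}{1/4}}
\label{sec:abc}

We use two further results. Clark \cite{Clark} proved that for every $n$
there is a genus one curve over $\Q$ of index $n$. Granville
\cite[Theorem~1]{Granville} proved that the $abc$ conjecture implies the
following: if $g\in\Z[t]$ is separable, then there is an integer $c$ such
that $g(t)/c$ is a squarefree integer for a set of positive integers $t$ of
positive density.

Let $n\geq5$, and let $Y/\Q$ have genus one and index $n$. Embed $Y$ as a
normal curve by a rational divisor of degree $n$. We construct a family of
hyperplane sections that comes with a generator of the critical height.

\begin{proposition}\label{prop:conic}
There is a smooth geometrically connected curve $C\subset Y\times\PP^1$ over
$\Q$ with the following properties, where $t$ is the coordinate on $\PP^1$.
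\begin{enumerate}
\item[(a)] The fibre of $C$ over $t$ is the section of $Y$ by a hyperplane
$s(t)$ whose coefficients are polynomials of degree at most two.
\item[(b)] The map $t:C\to\PP^1$ is unramified over $\infty$. Its
ramification divisor has degree $4n$, and its geometric monodromy group is
doubly transitive.
\item[(c)] There is a function $\alpha$ of degree $n$ on $C$ with
$\Q(C)=\Q(t,\alpha)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a rational hyperplane section of $Y$ and two linearly independent
elements $x_1,x_2$ of its residue field. Put $E=F_x^\vee$, so that
$\det E\cong\OO(1)$. By Lemma~\ref{lem:semistable}, $E$ is semistable of
slope $n/2>2$. Hence $H^1(E(-Z))=0$ for every effective divisor $Z$ of
degree at most two, and so
\begin{equation}\label{eq:separate}
 H^0(E)\longrightarrow E|_Z\quad\text{is surjective}.
\end{equation}

Let $\sigma_0,\sigma_1$ be general rational sections of the globally
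generated bundle $E\boxtimes\OO(1)$ on $Y\times\PP^1$, and define $C$ by
$\sigma_0\wedge\sigma_1=0$. By Bertini's theorem, the two sections have no
common zero, $C$ is smooth, and its fibre over $\infty$ is reduced. The
class of $C$ is $\OO(1)\boxtimes\OO(2)$, which is ample. This gives
connectedness and (a). By adjunction, the canonical divisor of $C$ has
degree $4n-2n$, so the ramification divisor of $t$ has degree $4n$.

Consider the variety of triples consisting of a pair of sections of $E$ and
two distinct points of $Y$ at each of which the pair is linearly dependent.
By \eqref{eq:separate}, its fibre over any two distinct points is the
product of an affine space and two irreducible quadric cones. The variety is
therefore geometrically irreducible, and it dominates $H^0(E)^2$. The map
$t\mapsto(\sigma_0(t),\sigma_1(t))$ parametrizes a general line in
$H^0(E)^2$. By Bertini's irreducibility theorem
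\cite[Th\'eor\`eme~6.3]{Jouanolou}, the inverse image of this line is
geometrically irreducible. This is the double transitivity in (b).

On $C$ we have $\sigma_0=\alpha\sigma_1$ for a rational function $\alpha$.
Its divisor of zeros is the zero scheme of $\sigma_0$, which is reduced of
length $c_2(E\boxtimes\OO(1))=n$. So $\alpha$ has degree $n$. If
$\alpha\in\Q(t)$, then $\alpha$ is a M\"obius transform of $t$, and all the
zeros of $\sigma_0$ lie in one fibre of $t$. But by \eqref{eq:separate},
vanishing at two given points of a fibre imposes four linear conditions,
while such pairs of points vary in only three dimensions. A general
$\sigma_0$ thus has no two zeros in one fibre, and $\alpha\notin\Q(t)$.
Double transitivity now gives $\Q(C)=\Q(t,\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abc}]
For each integer $t$, the fibre of $C$ over $t$ is the spectrum of a field
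$K_t$ of degree $n$. Let $g\in\Z[t]$ be a separable polynomial whose roots
are the branch points of $C\to\PP^1$. By Granville's theorem, $g(t)/c$ is
squarefree for a set of positive integers $t$ of positive density. By
Hilbert's irreducibility theorem, we may remove a set of density zero and
assume that the Galois group of $K_t$ is doubly transitive. Then $K_t$ is
primitive.

Apply Lemma~\ref{lem:ramify} to each irreducible factor of $g$. Since the
ramification divisor has degree $4n$, we obtain
\[
 D_{K_t}\gg t^{4n}.
\]
Also $H_\Q(s(t))\ll t^2$. For $x\in K_t^r$ with entries linearly independent
over $\Q$, Theorem~\ref{thm:inequality} gives
\[
 H_{K_t}(x)\gg D_{K_t}^{1/2}\,t^{-2n/r}\gg D_{K_t}^{(r-1)/(2r)}.
\]
In particular, $\HH(K_t)\gg D_{K_t}^{1/4}$.

For the reverse inequality, the map $(t,\alpha)$ is birational from $C$ onto
a curve $\psi(t,X)=0$ of bidegree $(n,n)$, with $\psi\in\Z[t,X]$. For all
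but finitely many $t$, the polynomial $\psi(t,X)$ has degree $n$ in $X$ and
defines $K_t$. Hence
\[
 \HH(K_t)\ll t^n\ll D_{K_t}^{1/4}.
\]
The discriminants tend to infinity with $t$, so we obtain infinitely many
fields. The constants depend only on $n$ once $Y$ and $C$ have been chosen.
\end{proof}

\end{document}
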